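\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Si}{\Sigma}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\Pic}{Pic}

\numberwithin{equation}{section}

\begin{document}
\title[Enriques surfaces with eight nodes: a short proof]{A short proof of the classification of Enriques surfaces with eight nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mendes Lopes and Pardini proved that every Enriques surface with 8 nodes is
the quotient of a product of two elliptic curves by one of two explicit
actions, of $\Z_2^2$ or of $\Z_2^3$. We give a short proof that uses only
textbook facts. The two curves and the group are read off from the two lifts
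of the Enriques involution to an abelian surface. Bielliptic surfaces and their
classification are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Eight is the largest possible number of nodes on an Enriques surface. The
surfaces that attain it were classified by Mendes Lopes and Pardini
\cite[Theorem 4.1]{MP}: they form two families of quotients of products of
elliptic curves. The purpose of this note is to give a simpler proof of their
theorem, which is Theorem \ref{main} below.

The proof in \cite{MP} has two parts. In the first, Nikulin's theorem
\cite{Ni} identifies the K3 cover with a Kummer surface $A/\{\pm1\}$, and the
Enriques involution is lifted to an involution of $A$. This shows that the 8
nodes are an even set. (The authors report that Keum has another proof of this
evenness.) In the second part, the double cover branched on the nodes is shown
to be bielliptic, by means of the results on covers in \cite{DMP} and a lemma
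on the geometric genus. The list of Bagnera and de Franchis then leaves two
cases, and the Galois group is reconstructed in each of them.

We keep from \cite{MP} the idea of lifting the involution to $A$, and we
dispense with the second part. The involution has two lifts, $x\mapsto
\pm(gx+t)$, and the fact that neither has a fixed point says exactly that
\[
t\notin (1+g)A\quad\text{and}\quad t\notin(1-g)A.
\]
The classification follows from this condition in a few lines. It forces
$(1+g)A$ and $(1-g)A$ to be elliptic curves, and it forces them to meet in
either one or two points. These two possibilities are the two families.
Splitting a torus up to isogeny by an automorphism of finite order is a
standard device, used for instance for Bagnera--de Franchis varieties in
\cite[\S 5]{BCF}. What makes the argument short here is to apply it to both
lifts at once.

We also prove Nikulin's theorem rather than quote it. That proof is the known
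one by binary codes, whose use goes back to \cite{Ni} and \cite{Be2}; see
\cite[\S 4]{EJ} and \cite[\S 4]{Pe}. Our only change is to end it with a parity
count, in place of the results from coding theory invoked in those two
accounts.

Section 2 contains this proof, section 3 describes the two families, and
section 4 proves the classification theorem.

\medskip
\noindent{\bf Notation and conventions.} Varieties are complex and projective.
We write $\equiv$ for linear equivalence, $e(X)$ for the topological Euler
number, and $A[2]$ for the $2$-torsion subgroup of an abelian variety $A$. A
{\em nodal curve} is a smooth rational curve of self-intersection $-2$. An {\em
Enriques surface with 8 nodes} is a normal surface whose singularities are 8
ordinary double points and whose minimal resolution is an Enriques surface.

We use the following standard facts, for which see \cite[Ch.~VIII]{Be1} and
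\cite[I.17, V.22, Ch.~VIII]{BHPV}.
\begin{itemize}
\item[a)] A smooth surface with trivial canonical bundle is either a K3
surface, with $e=24$, or an abelian surface, with $e=0$.
\item[b)] If $X$ is a K3 surface, then $H^2(X,\Z)$ is a unimodular lattice of
rank 22 and $\Pic(X)$ is a primitive sublattice. Smooth Enriques surfaces are
the quotients of K3 surfaces by involutions without fixed points.
\item[c)] Let $B\ne0$ be a smooth curve, possibly disconnected, on a smooth
surface $X$. The smooth double covers $\pi\colon X'\to X$ branched on $B$
correspond, up to isomorphism over $X$, to the classes $L\in\Pic(X)$ with
$2L\equiv B$. One has $K_{X'}\equiv\pi^*(K_X+L)$.
\end{itemize}
Recall also that an automorphism of the variety underlying an abelian variety
is a group automorphism followed by a translation.

\section{Nodal K3 surfaces and codes}

\begin{prop}[Nikulin]\label{kummer}
Let $E_1,\dots,E_{16}$ be disjoint nodal curves on a K3 surface $X$. Then there
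is a double cover $\pi\colon X'\to X$ branched on $\sum E_i$. Contracting the
curves $\pi^{-1}(E_i)$ gives an abelian surface $A$, on which the covering
involution acts as $-1$ for a suitable choice of origin.
\end{prop}

\begin{proof}
Let $V$ be the kernel of the map
\[
\F_2^{16}\longrightarrow H^2(X,\Z)/2H^2(X,\Z),\qquad (v_i)\mapsto \sum v_iE_i.
\]
The intersection form is nondegenerate on the target, which has dimension 22,
and it vanishes on the image. So the image has dimension at most 11, and
$r:=\dim V\ge5$.

Let $v\in V$ have weight $w>0$, that is, $w$ nonzero coordinates. By b) the sum
of the corresponding $w$ curves is divisible by 2 in $\Pic(X)$, so it is the
branch locus of a double cover $X'\to X$. The ramification divisor consists of
$w$ disjoint $(-1)$-curves and is a canonical divisor of $X'$. Contracting it
gives a smooth surface $Z$ with
\[
K_Z\equiv0,\qquad e(Z)=(2\cdot 24-2w)-w=48-3w.
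\]
By a), either $w=8$, or $w=16$ and $Z$ is abelian.

Each coordinate is a linear form on $V$, so it equals 1 on either $0$ or
$2^{r-1}$ vectors. The sum of the weights of all vectors of $V$ is therefore
divisible by 16. If every nonzero vector had weight 8, this sum would be
$8(2^r-1)$, which is not divisible by 16. Hence some vector has weight 16, and
we let $A$ be the corresponding surface $Z$.

The covering involution acts on $A$ with 16 isolated fixed points. If we take
one of them as the origin, it becomes a group automorphism with differential
$-1$, so it is $-1$.
\end{proof}

\section{The examples}

Let $D_1$, $D_2$ be elliptic curves, and let $a\in D_1[2]$ and $b\in D_2[2]$ be
nonzero. Consider the commuting involutions of $D_1\times D_2$
\[
\alpha(x_1,x_2)=(x_1+a,\,-x_2),\qquad \beta(x_1,x_2)=(-x_1,\,x_2+b).
\]

\noindent{\bf Example 1.} Let $\Si$ be the quotient of $D_1\times D_2$ by
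$\langle\alpha,\beta\rangle\cong\Z_2^2$.

\medskip
\noindent{\bf Example 2.} Choose in addition $h_1\in D_1[2]\setminus\{0,a\}$
and $h_2\in D_2[2]\setminus\{0,b\}$, and let $\gamma$ be the translation by
$(h_1,h_2)$. Let $\Si$ be the quotient of $D_1\times D_2$ by
$\langle\alpha,\beta,\gamma\rangle\cong\Z_2^3$.

\medskip
These are Examples 1 and 2 of \cite{MP}. The generators used there are
$(e_1,e_2)=(\beta,\alpha)$ and $(e_1,e_2,e_3)=(\gamma,\alpha,\beta)$
respectively.

In both cases $\Si$ is an Enriques surface with 8 nodes. Indeed, let $A$ be
$D_1\times D_2$ in Example 1 and $(D_1\times D_2)/\gamma$ in Example 2. The
involution $\alpha\beta$ of $A$ has differential $-1$, so $A/\alpha\beta$ is a
Kummer surface, with 16 nodes. Each of $\alpha$, $\beta$, $\alpha\gamma$,
$\beta\gamma$ acts on one of the two factors by a nonzero translation. Hence
$\alpha$ and $\beta$ have no fixed points on $A$, and they induce an involution
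of $A/\alpha\beta$ without fixed points, whose quotient is $\Si$.

\section{The classification theorem}

\begin{thm}[Mendes Lopes--Pardini]\label{main}
Every Enriques surface $\Si$ with 8 nodes is obtained from two elliptic curves
$D_1$, $D_2$ as in Example 1 or as in Example 2.
\end{thm}

The first step is the lifting of the Enriques involution.

\begin{lem}\label{lift}
We have $\Si\cong A/G$, where $A$ is an abelian surface and $G=\{\pm1,\pm\si\}$
is a group of order 4 of automorphisms of the variety $A$ such that neither
$\si$ nor $-\si$ has a fixed point.
\end{lem}

\begin{proof}
Write the minimal resolution of $\Si$ as $X/\tau$, where $X$ is a K3 surface
and $\tau$ is an involution without fixed points. The 8 exceptional curves are
simply connected, so their inverse image $B\subset X$ consists of 16 disjoint
nodal curves, exchanged in pairs by $\tau$. Let $K$ be the normal surface
obtained by contracting them. Then $\tau$ acts on $K$ without fixed points, and
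$K/\tau=\Si$.

Let $\pi\colon X'\to X$ and $A$ be as in Proposition \ref{kummer}, so that
$K=A/\{\pm1\}$. Both $\pi$ and $\tau\pi$ are double covers branched on $B$.
Since $\Pic(X)$ has no torsion, they are isomorphic by c). In other words,
$\tau\pi=\pi\si$ for an automorphism $\si$ of $X'$. It preserves $\pi^{-1}(B)$,
so it descends to $A$. The lifts to $A$ of the automorphisms $1$ and $\tau$ of
$K$ form the group $G=\{\pm1,\pm\si\}$, and $A/G=K/\tau=\Si$. A fixed point of
$\si$ or of $-\si$ would map to a fixed point of $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\si(x)=gx+t$, where $g$ is a group automorphism of $A$ and $t\in A$.
Since $G$ has order 4, $\si$ commutes with $-1$ and $\si^2=\pm1$. This gives
\begin{equation}\label{rel}
2t=0,\qquad (1+g)t=0,\qquad g^2=\pm1.
\end{equation}
Consider the abelian subvarieties
\[
D_1:=(1+g)A,\qquad D_2:=(1-g)A.
\]
We have $D_1+D_2=A$, because $(1+g)+(1-g)=2$ is surjective. The equations
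$\si(x)=-x$ and $\si(x)=x$ have no solutions, which means that
\begin{equation}\label{free}
t\notin D_1,\qquad t\notin D_2.
\end{equation}
So neither $D_i$ is all of $A$, and therefore both are elliptic curves.
Moreover $(1-g^2)A\subset D_2\ne A$, which excludes $g^2=-1$. Hence $g^2=1$,
and $g$ acts as $1$ on $D_1$ and as $-1$ on $D_2$. In particular the group
$H:=D_1\cap D_2$ is killed by 2.

Write $t=a+b$ with $a\in D_1$ and $b\in D_2$. By \eqref{rel} we have
$2a=(1+g)t=0$, and so also $2b=0$. By \eqref{free}, neither $a$ nor $b$ lies in
$H$. Thus $a$ and $b$ are nonzero, and $H$ is a proper subgroup of
$D_1[2]\cong\Z_2^2$. Therefore
\[
H=0\qquad\text{or}\qquad H=\{0,h\}\ \text{ with }h\ne 0,a,b.
\]

Finally, choose $u\in D_1$ and $v\in D_2$ with $2u=a$ and $2v=b$, and define
\[
\mu\colon D_1\times D_2\to A,\qquad \mu(x_1,x_2)=(x_1+u)+(x_2+v).
\]
This is the quotient map by the group of translations $\{(y,y)\mid y\in H\}$.
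Since $b-v=v$ and $-u-a=u$, we have
\begin{align*}
\si\mu(x_1,x_2)&=(x_1+u+a)+(-x_2-v+b)=\mu(x_1+a,\,-x_2),\\
-\si\mu(x_1,x_2)&=(-x_1-u-a)+(x_2+v-b)=\mu(-x_1,\,x_2+b).
\end{align*}
So the involutions $\alpha$ and $\beta$ of section 3 lift the generators $\si$
and $-\si$ of $G$. Hence $\Si=A/G$ is the quotient of $D_1\times D_2$ by the
group generated by $\alpha$, $\beta$ and the translations above. This is
Example 1 if $H=0$, and it is Example 2 with $h_1=h_2=h$ if $H=\{0,h\}$.
\end{proof}

\begin{rem}
The evenness of the 8 nodes \cite[Lemma 4.2]{MP}, which is also used in the
application to bicanonical maps in \cite[\S5]{MP}, follows at once. The proof
shows that $\si$ is an involution without fixed points, so $A/\si$ is a smooth
double cover of $\Si$ branched exactly at the nodes.
\end{rem}

\end{document}
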